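\documentclass[a4paper,fleqn,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newenvironment{remark}{\begin{Remark}\upshape}{\hfill$\blacktriangleright$\end{Remark}}

\newcommand{\fR}{\mathbb{R}}
\newcommand{\fC}{\mathbb{C}}
\newcommand{\fS}{\mathbb{S}}
\newcommand{\gl}{\mathbf{gl}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\Lr}{\mathcal{L}_r}
\newcommand{\cl}[1]{\overline{#1}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The boundary of the stability domain\\near 1:1 resonance as a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We consider perturbations of $\dot x=Lx$, where $L$ is a real $4\times4$ matrix
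with a double, semi-simple pair of imaginary eigenvalues. Hoveijn and Kirillov
reduced the stability problem to a $3$-sphere, stratified this sphere by twenty
discs and found the singularities of the stability boundary. We give a short,
self-contained proof of their result. In complex coordinates the eigenvalues
solve a quadratic equation. As a consequence the critical surface consists of the
graphs of two functions $\pm\rho$ on a $2$-sphere, and the zero set of $\rho$
determines all strata and incidences. The same quadratic equation presents the
surface as a preimage of the standard Whitney umbrella, which gives its
singularities.
\end{abstract}

\section{Introduction}

\subsection{Setting}
A linear system on $\fR^4$ is in semi-simple 1:1 \emph{resonance} if its matrix
is diagonalizable over $\fC$ with double eigenvalues $\pm i\beta$, $\beta>0$.
After a change of basis and of time scale the matrix is
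\begin{equation*}
L=\begin{pmatrix}0&I\\-I&0\end{pmatrix},
\end{equation*}
where $I$ is the $2\times2$ identity. The \emph{stability domain} consists of the
matrices in $\gl(4,\fR)$ whose eigenvalues all have negative real part. We are
concerned with its shape near $L$.

The eigenvalues of a matrix near $L$ form two non-real conjugate pairs. As in
\cite{hk}, we record the \emph{eigenvalue configuration} by writing $\gamma_-$,
$\beta$ or $\gamma_+$ for a pair with negative, zero or positive real part. For
two imaginary pairs we write $\beta_1\beta_2$ if they differ, $\beta\beta$ if
they coincide and the matrix is semi-simple, and $\beta^2$ otherwise.

\subsection{Motivation and main questions}
Which regions near $L$ have a constant eigenvalue configuration, how do they fit
together, and where are their boundaries singular? Hoveijn and Kirillov answered
these questions in \cite[theorems 2.5 and 2.6]{hk}; for a later account with
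applications see \cite{hk14}. The proof in \cite{hk} reduces Arnol'd's
centralizer unfolding \cite{arn} by studying the orbits of a rotation group on a
$5$-sphere. It obtains the critical surface from the quartic characteristic
polynomial by elimination, and then finds the global structure by gluing two
self-intersecting conoids.

Here the spectral theorem replaces the study of orbits, and a quadratic equation
replaces the elimination. The main simplification is that nothing has to be
glued: every stratum lies on, between, above or below two graphs.

The tools are not new. Complex $2\times2$ matrices are customary for the non
semi-simple resonance, see \cite{gkl} and \cite[section 5]{kv}. Kirillov,
Mailybaev and Seyranian \cite{kms} describe the splitting of a semi-simple double
eigenvalue by the square root formula of lemma \ref{lem:rho}, and they note that
the two real parts agree when the radicand is real and non-positive. Kirillov
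\cite{ki} discusses the Whitney umbrellas of the resulting eigenvalue surfaces
for rotors. Studying stability through the largest real part of an eigenvalue is
the idea behind the decrement diagrams of \cite{arn}. From \cite{hk} we take the
family $\Lr$, the names of the strata, the form of the parameterization
\eqref{eq:conoid} and the substitution $x=\nu_1\sqrt{1-2\nu_2^2}$. We do not use
any result of that paper.

\subsection{Organization}
Section \ref{sec:results} contains the statements and section \ref{sec:methods}
two elementary lemmas. We reduce the number of parameters in section
\ref{sec:unfol}. The singularities and the strata are the subject of section
\ref{sec:stab}, and section \ref{sec:evc} finishes the proof by listing the
eigenvalues on the strata.

\section{Statement of results}\label{sec:results}
Let $R=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For
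$\nu\in\fR^4$ and $\omega\in\fR$ put
\begin{equation*}
\Lr(\nu,\omega)=\begin{pmatrix}A&B\\-B&A\end{pmatrix},\qquad
A=\nu_1I+\nu_4J,\quad B=\omega I+\nu_2J+\nu_3R.
\end{equation*}
This is the \emph{reduced centralizer unfolding} of \cite{hk}, where our $\omega$
is called $1+\nu_5$.

\begin{lemma}\label{lem:red}
Every matrix near $L$ in $\gl(4,\fR)$ is similar to some $\Lr(\nu,\omega)$ with
$(\nu,\omega)$ near $(0,1)$.
\end{lemma}

At $\nu=0$ we have $\omega L$, with configuration $\beta\beta$. For
$0<\|\nu\|<\omega$ we divide the matrix by $\|\nu\|$, which preserves the
configuration. It therefore suffices to take $\nu$ in the unit sphere $\fS^3$ and
$\omega>1$.

\begin{definition}
The \emph{critical surface} $S$ is the set of $\nu\in\fS^3$ for which
$\Lr(\nu,\omega)$ has an imaginary eigenvalue.
\end{definition}

\begin{lemma}\label{lem:crit}
For every $\omega>1$, a point $\nu\in\fS^3$ lies in $S$ if and only if
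\begin{equation}\label{eq:S}
\nu_2\nu_4=\sigma\nu_1\quad\text{and}\quad 1-2\nu_2^2=\sigma^2
\quad\text{for some }\sigma\in\fR.
\end{equation}
In each of the $3$-discs $\nu_3\ge0$ and $\nu_3\le0$ this is the right conoid
\begin{equation}\label{eq:conoid}
(\nu_1,\nu_2,\nu_4)=\big(\tfrac{1}{\sqrt2}\,s\cos t,\ \tfrac{1}{\sqrt2}\cos t,\
s\sin t\big),\qquad |s|\le1,\quad 0\le t\le2\pi.
\end{equation}
\end{lemma}

Next we name the strata. In the formulas
\begin{equation*}
P_{1,2}=\tfrac{1}{\sqrt2}(0,\pm1,1,0),\quad
P_{3,4}=\tfrac{1}{\sqrt2}(0,\pm1,-1,0),\quad
P_{5,6}=(0,0,\pm1,0)
\end{equation*}
the first index goes with the upper sign. Let $L_1,L_2,L_3,L_4$ be the short open
great circle arcs $P_1P_5$, $P_2P_5$, $P_3P_6$, $P_4P_6$. Let $L_5$ and $L_6$ be
the halves $\nu_4>0$ and $\nu_4<0$ of the circle $\nu_1=\nu_2=0$. Let
$S_1,S_2,S_3,S_4$ be the parts of $S$ where $(\nu_1,\nu_2)$ has signs $(+,+)$,
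$(-,-)$, $(-,+)$, $(+,-)$.

\begin{theorem}[Hoveijn, Kirillov]\label{thm:strat}
The set $\fS^3\setminus S$ has four components $V_1,\dots,V_4$. The sets $V_j$,
$S_j$, $L_j$ and $P_j$ are open topological discs of dimension $3$, $2$, $1$ and
$0$. They form a Whitney stratification of $\fS^3$, and without the $V_j$ one of
$S$. Table \ref{tab:strata} gives their incidences and eigenvalue configurations.
In particular the stability domain in $\fS^3$ is $V_3$.
\end{theorem}

\begin{table}[htbp]
\begin{center}
\begin{tabular}{l|l|l}
strata & bounded by & configuration\\\hline
$V_1$ & $S_1,S_4$ & $\gamma_+\gamma_+$\\
$V_2$ & $S_1,S_3$ & $\gamma_+\gamma_-$\\
$V_3$ & $S_2,S_3$ & $\gamma_-\gamma_-$\\
$V_4$ & $S_2,S_4$ & $\gamma_+\gamma_-$\\\hline
$S_1$ & $L_1,L_3,L_5,L_6$ & $\beta\gamma_+$\\
$S_2$ & $L_2,L_4,L_5,L_6$ & $\beta\gamma_-$\\
$S_3$ & $L_1,L_3,L_5,L_6$ & $\beta\gamma_-$\\
$S_4$ & $L_2,L_4,L_5,L_6$ & $\beta\gamma_+$\\\hline
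$L_j$, $j=1,2$ & $P_j,P_5$ & $\beta_1\beta_2$\\
$L_j$, $j=3,4$ & $P_j,P_6$ & $\beta_1\beta_2$\\
$L_5,L_6$ & $P_5,P_6$ & $\beta_1\beta_2$\\\hline
$P_1,\dots,P_4$ & & $\beta^2$\\
$P_5,P_6$ & & $\beta_1\beta_2$
\end{tabular}
\end{center}
\caption{\textit{The strata. The frontier $\cl Y\setminus Y$ of a stratum $Y$ is
the union of the closures of the strata in the middle column.}\label{tab:strata}}
\end{table}

The singularities of $S$ have the three standard forms
\begin{equation*}
W_k=\{(x,y,z)\in\fR^3\;|\;x^2=y^kz^2,\ y^k\ge0\},\qquad k=0,1,2,
\end{equation*}
with $y^0=1$. The set $W_0$ is a \emph{transverse self-intersection}, the planes
$x=\pm z$. The set $W_1$ is the \emph{Whitney umbrella} $x=\pm z\sqrt y$; the
angle between its sheets along the $y$-axis vanishes at the origin. The set $W_2$
is an \emph{intersection of self-intersections}. It consists of the saddles
$x=\pm yz$, which meet along the $y$- and $z$-axes and share their tangent plane
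at the origin.

\begin{theorem}[Hoveijn, Kirillov]\label{thm:sing}
In suitable smooth coordinates on $\fS^3$ centered at $p$, the surface $S$ is
$W_0$ if $p\in L_1\cup\dots\cup L_6$, it is $W_1$ if $p\in\{P_1,\dots,P_4\}$, and
it is $W_2$ if $p\in\{P_5,P_6\}$.
\end{theorem}

\section{Methods}\label{sec:methods}

\subsection{Real parts of eigenvalues}
\begin{lemma}\label{lem:rho}
Let $N\in\gl(2,\fC)$ have trace zero and put $\delta=-\det N$. For $\tau\in\fC$
the eigenvalues $\tau\pm\sqrt\delta$ of $\tau I+N$ have real parts
$\Re\tau\pm\rho$, where
\begin{equation*}
\rho=\sqrt{(|\delta|+\Re\delta)/2}.
\end{equation*}
As a function of $\delta$, $\rho$ is continuous, vanishes exactly on
$(-\infty,0]$ and is smooth elsewhere.
\end{lemma}
\begin{proof}
If $\zeta^2=\delta$, then $|\delta|+\Re\delta=2(\Re\zeta)^2$. The last sentence
is clear from the formula.
\end{proof}

\subsection{Whitney stratifications}
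A finite partition of a closed set into smooth submanifolds is a \emph{Whitney
stratification} if the frontier of each stratum $Y$ is a union of strata, and
each stratum $X$ in this frontier satisfies condition (b): whenever $p_m\in X$
and $q_m\in Y$ tend to the same point of $X$, the angle between $q_m-p_m$ and
$T_{q_m}Y$ tends to zero. This condition does not depend on the smooth chart, and
it implies Whitney's condition (a), which is the one required in \cite{hk}. For
both facts see \cite[section 2]{mat}.

\begin{lemma}\label{lem:angle}
Let $k\in\{1,2\}$ and $g=x^2-y^kz^2$. If $q=(x,y,z)\in W_k$ and
$\nabla g(q)\ne0$, then the sine of the angle between $q$ and $\ker dg(q)$ is at
most $|y|^{k/2}$.
\end{lemma}
\begin{proof}
On $W_k$ we have $\langle\nabla g,q\rangle=2x^2-(k+2)y^kz^2=-kx^2$, and
\begin{equation*}
kx^2\le|2x|\,|z|\,|y|^{k/2}\le\|\nabla g\|\,\|q\|\,|y|^{k/2}.\qedhere
\end{equation*}
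\end{proof}

\section{Unfolding of $L$}\label{sec:unfol}
Identify $(u,v)\in\fR^2\times\fR^2$ with $u-iv\in\fC^2$. Then $L$ is
multiplication by $i$, so the space $\m$ of matrices commuting with $L$ is
$\gl(2,\fC)$. The real matrix
$\left(\begin{smallmatrix}A&B\\-B&A\end{smallmatrix}\right)$ acts as $Z=A+iB$,
and over $\fC$ it is similar to $Z\oplus\cl Z$. With $w=(\nu_2,\nu_3,\nu_4)$ we
get
\begin{equation*}
\Lr(\nu,\omega)=(\nu_1+i\omega)I+N(w),\qquad N(w)=(\nu_4+i\nu_2)J+i\nu_3R.
\end{equation*}
The orthonormal vectors $(1,\mp i)/\sqrt2$ are eigenvectors of $J$ with
eigenvalues $\mp i$, and $R$ interchanges them. In this basis $N(w)$ has the
matrix
\begin{equation}\label{eq:N}
\begin{pmatrix}\nu_2&0\\0&-\nu_2\end{pmatrix}
+i\begin{pmatrix}-\nu_4&\nu_3\\\nu_3&\nu_4\end{pmatrix}.
\end{equation}

\begin{proof}[Proof of lemma \ref{lem:red}]
Conjugation by $L$ is an involution. Hence $\gl(4,\fR)=\p\oplus\m$, where $\p$
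consists of the matrices anticommuting with $L$. The map
$(X,Z)\mapsto e^XZe^{-X}$ on $\p\times\m$ has derivative $(X,Z)\mapsto2XL+Z$ at
$(0,L)$, which is invertible because $\p L=\p$. By the inverse function theorem,
every matrix near $L$ is similar to some $Z\in\gl(2,\fC)$ near $iI$.

Write $Z=(\nu_1+i\omega)I+H_1+iH_2$ with $H_1,H_2$ Hermitian of trace zero. Take
an orthonormal eigenbasis of $H_1$, and multiply one basis vector by a phase to
make the off-diagonal entries of $H_2$ real. Now $H_1+iH_2$ has the form
\eqref{eq:N}, so $Z$ is unitarily similar to some $\Lr(\nu,\omega)$. Unitary
similarity preserves the distance to $iI$, so $(\nu,\omega)$ is near $(0,1)$.
\end{proof}

\section{Stability domain of the reduced unfolding of $L$}\label{sec:stab}

\subsection{Characterization of the critical surface}
By \eqref{eq:N} the eigenvalues of $\Lr(\nu,\omega)$ are
\begin{equation}\label{eq:eig}
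\nu_1+i\omega\pm\sqrt\delta,\qquad
\delta=(\nu_2-i\nu_4)^2-\nu_3^2,
\end{equation}
and their conjugates. Since $|\delta|\le\|w\|^2<\omega^2$, the two numbers
\eqref{eq:eig} lie in the upper half plane, one from each conjugate pair. By
lemma \ref{lem:rho} their real parts are
\begin{equation}\label{eq:re}
\nu_1+\rho(w)\quad\text{and}\quad\nu_1-\rho(w).
\end{equation}
Note that $\rho$ depends on $w$ only, and that $\rho(cw)=c\rho(w)$ for $c\ge0$.

\begin{proof}[Proof of lemma \ref{lem:crit}]
One of the numbers \eqref{eq:eig} is imaginary if and only if
$\delta=(\nu_1-i\sigma)^2$ for a real $\sigma$. The imaginary and real parts of
this equation are \eqref{eq:S}, because $\|\nu\|=1$.

The second equation in \eqref{eq:S} says that
$(\sqrt2\nu_2,\sigma)=(\cos t,\sin t)$ for some $t$. The first then says that
$(\nu_1,\nu_4)=s(\frac{1}{\sqrt2}\cos t,\sin t)$ for some $s$. Finally
$\|\nu\|=1$ reads $\nu_3^2=(1-s^2)(1-\frac12\cos^2t)$, which is solvable exactly
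for $|s|\le1$.
\end{proof}

\begin{remark}
Equations \eqref{eq:S} imply $\nu_1^2(1-2\nu_2^2)=\nu_2^2\nu_4^2$, the equation
used in \cite{hk}. Its solutions also include the arcs $\nu_1=\nu_4=0$,
$2\nu_2^2>1$, the handles of the umbrellas. These are excluded in
\cite[lemma 5.1]{hk}, and the surface stratified there is \eqref{eq:conoid}.
\end{remark}

\subsection{Local and global properties of the critical surface}

\subsubsection*{Singularities of $S$}
\begin{proof}[Proof of theorem \ref{thm:sing}]
At every $P_j$ we have $\nu_3\ne0$, so $(\nu_1,\nu_2,\nu_4)$ is a chart of
$\fS^3$. At $P_1,\dots,P_4$ also $\nu_2\ne0$, so
\begin{equation*}
(x,y,z)=(\nu_2\nu_4,\ 1-2\nu_2^2,\ \nu_1)
\end{equation*}
is a chart centered at the point. In it \eqref{eq:S} reads $x=\sigma z$,
$y=\sigma^2$, which is $W_1$.

Near all remaining points $p$ we have $2\nu_2^2<1$. With
$x=\nu_1\sqrt{1-2\nu_2^2}$, condition \eqref{eq:S} becomes $x=\pm\nu_2\nu_4$. At
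$P_5$ and $P_6$ this is $W_2$ in the chart $(x,y,z)=(x,\nu_2,\nu_4)$.

At $p\in L_j$ the coordinate $\nu_1$ vanishes, and so does exactly one of
$\nu_2,\nu_4$, say $\nu_l$. Put $z=\nu_2\nu_4$. At $p$ the differentials $dx$ and
$dz$ are non-zero multiples of $d\nu_1$ and $d\nu_l$, and these are independent
on $T_p\fS^3$ because $\nu_1=\nu_l=0$. Complete $x,z$ to a chart centered at $p$.
Then $S$ is $W_0$ and $L_j$ is the $y$-axis.
\end{proof}

\subsubsection*{Global properties of $S$}
\begin{proposition}\label{pro:discs}
The set $\fS^3\setminus S$ has four components $V_j$. The sets $V_j$, $S_j$,
$L_j$, $P_j$ are smooth submanifolds that partition $\fS^3$. Each is an open
topological disc, with frontier as in table \ref{tab:strata}.
\end{proposition}

\begin{proof}
Let $\fS^2$ be the sphere $\nu_1=0$ in $\fS^3$. Away from the poles
$(\pm1,0,0,0)$, which are not in $S$, we use the smooth coordinates
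\begin{equation*}
(h,n)=(\nu_1,w)/\|w\|\in\fR\times\fS^2.
\end{equation*}
By \eqref{eq:re}, \emph{$S$ is the union of the graphs $h=\rho(n)$ and
$h=-\rho(n)$}.

\textbf{Lines and points.} The graphs meet in the zero set $K\subset\fS^2$ of
$\rho$. On $\fS^2$ we have $\delta=2\nu_2^2-1-2i\nu_2\nu_4$, so lemma
\ref{lem:rho} gives
\begin{equation*}
K=\{\nu_2\nu_4=0,\ 2\nu_2^2\le1\}.
\end{equation*}
This is the circle $\nu_2=0$ with four arcs attached, that is, the disjoint union
of all $L_j$ and $P_j$. Its complement in $\fS^2$ consists of two slit
hemispheres $U_\pm$, where $\pm$ is the sign of $\nu_2$. Their frontiers are
\begin{equation*}
\partial U_+=\cl{L_1}\cup\cl{L_3}\cup\cl{L_5}\cup\cl{L_6},\qquad
\partial U_-=\cl{L_2}\cup\cl{L_4}\cup\cl{L_5}\cup\cl{L_6}.
\end{equation*}
In the coordinates $(\nu_3,\nu_4)$, each $U_\pm$ is the open unit disc with two
radial slits running in from the rim. This set is open and star-shaped, so it is
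a $2$-disc.

\textbf{Surfaces.} The sets $S_1$ and $S_3$ are the graphs of $\rho$ and $-\rho$
over $U_+$, and $S_4$ and $S_2$ are those over $U_-$. So they are smooth
$2$-discs and they fill $S\setminus K$. Since $\rho$ is continuous and vanishes
on $\partial U_\pm$, a graph over $U_\pm$ has frontier $\partial U_\pm$.

\textbf{Open strata.} The complement of $S$ is the disjoint union of the open
sets
\begin{align*}
V_1&=\{\nu_1>\rho(w)\}, & V_2&=\{|h|<\rho(n),\ n\in U_+\},\\
V_3&=\{\nu_1<-\rho(w)\}, & V_4&=\{|h|<\rho(n),\ n\in U_-\}.
\end{align*}
The map $(h,n)\mapsto(h/\rho(n),n)$ is a homeomorphism from $V_2$ and $V_4$ onto
$(-1,1)\times U_\pm$. The map $\nu\mapsto w/(|\nu_1|-\rho(w))$ is a homeomorphism
from each of $V_1$ and $V_3$ onto $\fR^3$: its inverse sends $u$ to the unit
vector in the direction $(\pm(1+\rho(u)),u)$. So all four sets are $3$-discs, and
in particular they are the components of the complement.

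By continuity of $\rho$, the frontier of $V_1$ is the whole graph of $\rho$, that
is $\cl{S_1}\cup\cl{S_4}$. Likewise the frontier of $V_3$ is the graph of
$-\rho$, that is $\cl{S_2}\cup\cl{S_3}$. The frontiers of $V_2$ and $V_4$ consist
of the two graphs over $\cl{U_+}$ and $\cl{U_-}$ respectively, so they are
$\cl{S_1}\cup\cl{S_3}$ and $\cl{S_2}\cup\cl{S_4}$.
\end{proof}

\begin{proposition}\label{pro:whitney}
This partition is a Whitney stratification of $\fS^3$, and it restricts to one
of $S$.
\end{proposition}

\begin{proof}
Only condition (b) remains. Let $X$ lie in the frontier of $Y$; we work in the
charts from the proof of theorem \ref{thm:sing}. If $\dim Y=3$ there is nothing
to prove. If $\dim Y=1$, then $X$ is the origin and $Y$ is a coordinate half
axis, so the angle is zero. If $\dim Y=2$ and $\dim X=1$, the angle is again
zero, because both planes of $W_0$ contain $X$.

In the last case $\dim Y=2$ and $X$ is the origin of $W_1$ or $W_2$. On $Y$ we
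have $\nu_1\ne0$. Hence $\partial g/\partial y=-z^2\ne0$ for $k=1$, and
$\partial g/\partial x=2x\ne0$ for $k=2$. So $T_qY=\ker dg(q)$, and by lemma
\ref{lem:angle} the angle tends to zero as $q\to0$.
\end{proof}

\section{Eigenvalue configurations on a neighborhood of $L$}\label{sec:evc}

\begin{proof}[Proof of theorem \ref{thm:strat}]
After propositions \ref{pro:discs} and \ref{pro:whitney} we only need the last
column of table \ref{tab:strata}. The real parts \eqref{eq:re} are both positive
on $V_1$, both negative on $V_3$, and of opposite signs on $V_2$ and $V_4$. They
are $0$ and $2\rho>0$ on $S_1$ and $S_4$, and they are $0$ and $-2\rho<0$ on
$S_2$ and $S_3$.

On $K$ the numbers \eqref{eq:eig} are $i(\omega\pm\sqrt{1-2\nu_2^2})$. They are
distinct except at $P_1,\dots,P_4$. At these four points $N(w)$ is non-zero and
has zero trace and determinant. It is therefore similar to a nilpotent Jordan
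block, and the configuration is $\beta^2$.
\end{proof}

Together with lemma \ref{lem:red} this describes a full neighborhood of $L$. A
matrix near $L$ lies in the stability domain if and only if its parameters
satisfy $\nu_1<-\rho(w)$. On $\fS^3$ the boundary of this domain is the graph of
$-\rho$, a topological $2$-sphere containing all singular lines and points
of $S$.

\begin{remark}
The symbols $\gamma_+\gamma_+$ and $\gamma_-\gamma_-$ allow the two pairs to
coincide, in agreement with \cite[definition 2.1]{hk}. This is necessary. By
\eqref{eq:eig} the pairs coincide exactly on the two great circles $\nu_4=0$,
$\nu_2=\pm\nu_3$, which lie in $V_1\cup V_3$ apart from $P_1,\dots,P_4$. On these
circles the matrix is semi-simple only at the poles. If all multiplicities are
recorded, as in \cite[definition 5.1]{hk}, then the parts of these circles in
$V_1$ and $V_3$ are the only exceptions to constancy on the strata.
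\end{remark}

\end{document}
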